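\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate,numberwithinsect]{lipics-v2021}

\newcommand{\vc}{\mathsf{vc}}
\newcommand{\cvd}{\mathsf{cvd}}
\newcommand{\fvs}{\mathsf{fvs}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\sol}{\mathsf{Sol}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\nka}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP/poly}}}
\newcommand{\MC}{\textsc{Matching Cut}}
\newcommand{\dcut}{\textsc{$d$-Cut}}
\newcommand{\enumdcut}{\textsc{Enum $d$-Cut}}
\newcommand{\enummindcut}{\textsc{Enum Min-$d$-Cut}}
\newcommand{\enummaxdcut}{\textsc{Enum Max-$d$-Cut}}
\newcommand{\enumcs}{\textsc{Enum Min-Cutset}}
\newcommand{\enumscs}{\textsc{Enum Min-Stable-Cutset}}
\newcommand{\enummis}{\textsc{Enum Large-MIS}}

\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{.95\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Objective:} #3\end{minipage}}\par\medskip}

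\title{Lower Bounds for Enumeration Kernels: Separating Enumeration from Decision}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Lower Bounds for Enumeration Kernels}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Parameterized Enumeration, Enumeration Kernelization, Kernelization Lower Bounds, Matching Cut, $d$-Cut}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
Polynomial-delay enumeration kernels were defined by Golovach et al.\ [JCSS 2022] and relaxed to PD kernels by Bougeret et al.\ [ESA 2026].
The known lower bounds for both notions are inherited from decision problems, and both papers ask for a lower bound theory specific to enumeration.
Komusiewicz and Majumdar asked for a natural problem that has a polynomial decision kernel but no polynomial-delay enumeration kernel of polynomial size.

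We give a lower bound framework for each notion, assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, and obtain three such problems: listing maximal $d$-cuts (in particular, maximal matching cuts) parameterized by the cluster vertex deletion number ($\cvd$), minimal stable cutsets parameterized by the vertex cover number, and maximal independent sets of size at least $k$ in $K_4$-free graphs parameterized by $k$.
Each has an FPT-delay algorithm and an NP-hard decision version with a polynomial kernel.
For kernels of polynomial size, we also separate the two notions from each other, and PD kernels from decision kernels.
Finally, we settle the other open cases for $d$-cuts under $\cvd$ and the feedback vertex number ($\fvs$).
Listing all $d$-cuts and listing the minimal ones admit polynomial-delay enumeration kernels with $\OO(\cvd^{d+2})$ vertices, whereas for $\fvs$ even the decision problem has no polynomial kernel.
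\end{abstract}

\section{Introduction}
\label{sec:intro}

The theory of kernelization has two parts: reduction rules that shrink an instance to a size polynomial in a parameter, and composition arguments showing that for some problems no such rules exist~\cite{BodlaenderJK14,DellM14,FortnowS11}.
For enumeration problems, essentially only the first part has been developed.
Building on Creignou et al.~\cite{CreignouMMSV17}, Golovach et al.~\cite{GolovachKKL22} defined a \emph{polynomial-delay enumeration kernel} as a pair of algorithms.
One computes a small instance.
The other lifts each solution of that instance, with polynomial delay, to a nonempty set of solutions of the input, and these sets must partition the solutions of the input.
Bougeret, Gomes, and Sau~\cite{BougeretGS26} recently proposed \emph{PD kernels}, in which the lifted sets may be empty.
Following their terminology, we call the original notion a \emph{strong kernel} (see Definition~\ref{def:kernel}).

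Every strong kernel is a PD kernel, and a PD kernel yields both an FPT-delay algorithm and a kernel for the decision version~\cite{BougeretGS26}.
For kernels of polynomial size we thus have
\begin{equation}
\label{eq:chain}
\text{strong kernel}\ \Longrightarrow\ \text{PD kernel}\ \Longrightarrow\ \text{decision kernel and FPT-delay algorithm.}
\end{equation}
The known lower bounds for the two notions use these implications, so they say nothing once the right-hand side holds.
Is preprocessing for enumeration really harder than preprocessing for decision?
Golovach et al.~\cite{GolovachKKL22} asked for a lower bound framework for enumeration kernels, and the request is repeated in~\cite{BougeretGS26}.
Komusiewicz and Majumdar~\cite{KM23} asked for a natural problem with a polynomial decision kernel and no strong kernel of polynomial size.

The standard test case in this area is {\MC} together with its generalization {\dcut}~\cite{GomesS21}.
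Fix $d\ge 1$.
A \emph{$d$-cut} of a graph is the set of edges between the two parts of a partition of the vertices into two nonempty sets, provided that no vertex is incident with more than $d$ of these edges.
The problem {\dcut} asks whether a $d$-cut exists, and {\MC} is the case $d=1$.
Throughout, ``minimal'' and ``maximal'' refer to inclusion.

\defproblem{{\enumdcut} / {\enummindcut} / {\enummaxdcut}}{A graph $G$.}{List all / all minimal / all maximal $d$-cuts of $G$.}

Komusiewicz and Majumdar~\cite{KM23} give strong kernels of polynomial size for these problems parameterized by the vertex cover number ($\vc$), the neighborhood diversity, and the clique partition number.
They leave open the cluster vertex deletion number ($\cvd$) and the feedback vertex number ($\fvs$), even for $d=1$.
For matching cuts, the parameter $\fvs$ was already suggested in~\cite{GolovachKKL22}, and the case of $\cvd$ is the main open question of Gomes et al.~\cite{GomesJMS24}.

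\subparagraph{Our Contributions.}
We answer these questions and show that neither implication in~\eqref{eq:chain} can be reversed unless {\nka}.
Section~\ref{sec:framework} gives two general criteria.
The first (Theorem~\ref{thm:threshold}) excludes strong kernels of polynomial size whenever an NP-hard problem composes into the question ``are there more than $N$ solutions?''.
Here $N$ is written in unary and is \emph{not} part of the parameter.
The second (Theorem~\ref{thm:product}) excludes PD kernels as well.
Our main application, proved in Section~\ref{sec:max}, is that the $d$-cut problems themselves contain the separating example sought in~\cite{KM23}.

\begin{restatable}{theorem}{ThmMax}
\label{thm:max}
For every fixed $d\ge1$, {\enummaxdcut} parameterized by $\cvd$ has an FPT-delay algorithm, and its decision version has a polynomial kernel.
It has no strong kernel of polynomial size unless {\nka}.
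\end{restatable}

The next two results, proved in Sections~\ref{sec:allmin} and~\ref{sec:fvs}, decide the remaining five combinations of problem and parameter.

\begin{restatable}{theorem}{ThmCluster}
\label{thm:cluster}
For every fixed $d\ge1$, {\enumdcut} and {\enummindcut} parameterized by $\cvd$ have strong kernels with $\OO(\cvd^{d+2})$ vertices.
\end{restatable}

\begin{restatable}{theorem}{ThmFVS}
\label{thm:fvs}
For every fixed $d\ge1$, {\dcut} parameterized by $\fvs$ has no polynomial compression unless {\nka}.
Under the same assumption, none of its three enumeration variants has a PD kernel of polynomial size.
For $d=1$, both statements hold even for the vertex deletion distance to a disjoint union of paths.
\end{restatable}

The criteria apply beyond edge cuts.
A \emph{cutset} of $G$ is a vertex set $S$ such that $G-S$ has at least two components; it is \emph{stable} if it is an independent set.

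\defproblem{{\enumcs} / {\enumscs}}{A graph $G$.}{List all minimal cutsets / all minimal stable cutsets of $G$.}

A cutset exists exactly if $G$ is not complete.
The existence of a stable cutset is NP-complete, and Kratsch and Le~\cite{KratschL24} gave a kernel with $\OO(\vc^3)$ vertices for it.
In Section~\ref{sec:cutsets} we prove the following, where $\td$ denotes treedepth.
It shows that both implications in~\eqref{eq:chain} are strict.

\begin{restatable}{theorem}{ThmCutset}
\label{thm:cutset}
{\enumcs} and {\enumscs} have FPT-delay algorithms for the parameters $\vc$ and $\td$. Moreover:
\begin{enumerate}[(i)]
\item For $\vc$, neither problem has a strong kernel of polynomial size unless {\nka}.
\item For $\vc$, {\enumcs} has a PD kernel with $\OO(\vc)$ vertices.
\item For $\td$, {\enumcs} has no PD kernel of polynomial size unless {\nka}.
\end{enumerate}
\end{restatable}

Finally, Section~\ref{sec:mis} gives a separation for a classical problem with its standard parameter.

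\defproblem{{\enummis}}{A $K_4$-free graph $G$ and an integer $k$.}{List all maximal independent sets of $G$ with at least $k$ vertices.}

\begin{restatable}{theorem}{ThmMIS}
\label{thm:mis}
{\enummis} parameterized by $k$ has an FPT-delay algorithm, and its decision version has a kernel with $\OO(k^3)$ vertices.
It has no strong kernel of polynomial size unless {\nka}.
\end{restatable}

Table~\ref{tab:results} summarizes the results.

\begin{table}[t]
\caption{Existence of kernels of polynomial size. Negative entries assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.}
\label{tab:results}
\centering\small
\begin{tabular}{|l|c||c|c|c|c|}
\hline
Problem & Parameter & Decision & PD & Strong & Theorem\\
\hline
{\enummaxdcut} & $\cvd$ & yes~\cite{GomesS21} & open & no & \ref{thm:max}\\
{\enumdcut}, {\enummindcut} & $\cvd$ & yes~\cite{GomesS21} & yes & yes & \ref{thm:cluster}\\
all three $d$-cut problems & $\fvs$ & no & no & no & \ref{thm:fvs}\\
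\hline
{\enumscs} & $\vc$ & yes~\cite{KratschL24} & open & no & \ref{thm:cutset}\\
{\enumcs} & $\vc$ & trivial & yes & no & \ref{thm:cutset}\\
{\enumcs} & $\td$ & trivial & no & no & \ref{thm:cutset}\\
\hline
{\enummis} & $k$ & yes & open & no & \ref{thm:mis}\\
\hline
\end{tabular}
\end{table}

\subparagraph{Further Related Work.}
Strong kernels of polynomial size are also known for long paths under structural parameters~\cite{KMS25} and for vertex covers and feedback vertex sets~\cite{BougeretGSS25}.
Polynomial decision kernels for the parameter $\cvd$ are due to Komusiewicz, Kratsch, and Le~\cite{KomusiewiczKL20} for {\MC} and to Gomes and Sau~\cite{GomesS21} for {\dcut}.
Kernels whose lifting runs in polynomial \emph{total} time can be excluded by exhibiting too many solutions~\cite{KM23}, but that argument does not apply to polynomial delay.

Our criteria rest on known complexity-theoretic tools.
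The first uses the covering argument of Fortnow and Santhanam~\cite{FortnowS11}.
It can be viewed as turning a strong kernel into an oracle communication protocol of Dell and van Melkebeek~\cite{DellM14}, in which the answers of the oracle are free of charge.
Proving hardness of enumeration through instances with few ``trivial'' solutions goes back to Lawler et al.~\cite{LawlerLR80}.
The second criterion uses Drucker's direct product theorem~\cite{Drucker13}, with the number of yes-instances guessed in advance.
It follows the way in which~\cite{Drucker13,DruckerNS16} bound the success probability of polynomial-time search algorithms.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Graphs and Formulas}

We write $[n]=\{1,\dots,n\}$. Logarithms are binary, and graphs are simple and undirected.
The numbers $\vc(G)$, $\cvd(G)$, and $\fvs(G)$ are the minimum sizes of a set $X$ such that $G-X$ is edgeless, a disjoint union of cliques, and a forest, respectively.
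Greedily deleting edges or induced three-vertex paths approximates the first two within factors $2$ and $3$.
An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which the ends of every edge of $G$ are ancestor and descendant.
The treedepth $\td(G)$ is the minimum height of such a forest.

We regard an instance of \textsc{3-Sat} of length $s$ as a set of clauses over the variables $1,\dots,s$, each with one, two, or three literals on distinct variables.
Malformed strings are replaced by a fixed unsatisfiable formula of this form.
The following is standard.

\begin{lemma}
\label{lem:or}
Given \textsc{3-Sat} instances $\varphi_1,\dots,\varphi_t$ of length $s$, one can compute in polynomial time a CNF formula with $s+\lceil\log t\rceil$ variables and no empty clause that is satisfiable if and only if some $\varphi_i$ is.
\end{lemma}
\begin{proof}
Repeat an instance until $t$ is a power of two, and let $\log t$ new variables encode an index.
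Extend each clause of $\varphi_i$ by the $\log t$ literals that are false when the index is $i$, and take all resulting clauses.
\end{proof}

\subsection{Basic Properties of $d$-Cuts}

A \emph{coloring} of $G$ is a map $\chi\colon V(G)\to\{0,1\}$.
An edge is \emph{cut} by $\chi$ if its ends have different colors, and $\delta(\chi)$ is the set of cut edges.
The coloring is \emph{valid} if each vertex is incident with at most $d$ cut edges.
The $d$-cuts are thus the sets $\delta(\chi)$ for valid nonconstant $\chi$.
As in~\cite{KM23}, solutions are edge sets, so $\emptyset$ is a $d$-cut exactly if $G$ is disconnected.

\begin{lemma}[see~\cite{GomesS21,KM23}]
\label{lem:mono}
In a valid coloring, a vertex with more than $d$ neighbors of some color has that color, and every clique with at least $2d+1$ vertices is monochromatic.
\end{lemma}
\begin{proof}
The first claim restates validity. For the second, some color occurs at least $d+1$ times in the clique, so no vertex of the clique can have the other color.
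\end{proof}

Fix a \emph{root} in each component of $G$ and call a coloring \emph{rooted} if all roots have color $0$.
Swapping the colors in a component does not change $\delta(\chi)$, and a rooted coloring is determined by $\delta(\chi)$.
This gives the following.

\begin{observation}
\label{obs:rooted}
The map $\delta$ is a bijection from the valid rooted colorings of $G$ to the $d$-cuts of $G$, except that the all-zero coloring must be omitted if $G$ is connected.
\end{observation}

\subsection{Parameterized Enumeration and Kernelization}

A \emph{parameterized enumeration problem} $\Pi$ assigns to each instance $I\in\{0,1\}^*$ a finite set $\sol(I)$ of solutions and a parameter $\kappa(I)$.
We assume that $\kappa(I)$ and the length of every solution are polynomially bounded in $|I|$.
The \emph{decision version} asks whether $\sol(I)\neq\emptyset$.
The \emph{delay} of an algorithm that lists a set without repetition is the longest time before the first output, between two outputs, or after the last output.
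An \emph{FPT-delay algorithm} lists $\sol(I)$ with delay $f(\kappa(I))\,|I|^{\OO(1)}$ for a computable $f$.

\begin{definition}[\cite{GolovachKKL22,BougeretGS26}]
\label{def:kernel}
A \emph{PD kernel} of size $f$ for $\Pi$ consists of two algorithms.
\begin{enumerate}[(i)]
\item The \emph{kernelization algorithm} maps $I$ in polynomial time to an instance $I'$ with $|I'|+\kappa(I')\le f(\kappa(I))$ such that $\sol(I')=\emptyset$ if and only if $\sol(I)=\emptyset$.
\item The \emph{solution-lifting algorithm}, given $I$, $I'$, and $\sigma\in\sol(I')$, lists a set $S_\sigma\subseteq\sol(I)$ with polynomial delay. The sets $S_\sigma$ are pairwise disjoint and their union is $\sol(I)$.
\end{enumerate}
If every $S_\sigma$ is nonempty, the pair is a \emph{polynomial-delay enumeration kernel}, or \emph{strong kernel}.
\end{definition}

Our constructions for structural parameters also produce a deletion set or an elimination forest that witnesses the bound on the parameter.
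Hence the lower bounds remain true if such a witness is part of the input.

\begin{proposition}
\label{prop:mso}
{\enummaxdcut}, {\enumcs}, and {\enumscs} have FPT-delay algorithms for each of the parameters $\vc$, $\cvd$, and $\td$.
\end{proposition}
\begin{proof}
For each of these parameters, a clique-width expression of width bounded by a function of the parameter can be computed in polynomial time, from an approximate deletion set or a depth-first search forest.
Given such an expression, any fixed $\mathrm{MSO}_1$ sentence over the graph and a fixed number of given vertex sets can be evaluated in FPT time~\cite{CourcelleMR00}.
The solutions of all three problems are $\mathrm{MSO}_1$-definable vertex sets; for $d$-cuts we use the sets $\chi^{-1}(1)$ from Observation~\ref{obs:rooted}.
So we can test in FPT time whether some solution contains one given set and avoids another.
Branching on the vertices one by one and pruning with this test gives FPT delay.
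\end{proof}

\section{Two Criteria for the Nonexistence of Enumeration Kernels}
\label{sec:framework}

\subsection{Excluding Strong Kernels}

The lifting algorithm sees the whole input, so the kernel need not determine any property of $\sol(I)$ other than emptiness.
This is why the usual arguments do not apply directly.
However, if $I$ has few solutions, then so does a strong kernel of $I$, and the \emph{entire} solution set of the kernel can serve as advice.

\begin{definition}
\label{def:threshold}
A \emph{threshold composition} of a language $L$ into $\Pi$ is a polynomial-time algorithm that, given $w_1,\dots,w_t\in\{0,1\}^s$, outputs an instance $I$ of $\Pi$ and an integer $N\ge 0$ in unary such that
\begin{enumerate}[(i)]
\item $\kappa(I)\le(s+\log t)^{\OO(1)}$, and
\item $|\sol(I)|>N$ if and only if $w_i\in L$ for some $i\in[t]$.
\end{enumerate}
\end{definition}

For $N=0$ this is an OR-cross-composition~\cite{BodlaenderJK14} into the decision version.
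In our applications, $N$ grows with $t$ and $I$ always has solutions.

\begin{theorem}
\label{thm:threshold}
If an NP-hard language $L$ has a threshold composition into $\Pi$, and $\Pi$ has a strong kernel of polynomial size, then {\nka}.
\end{theorem}
\begin{proof}
We show that the complement of $L$ is in NP/poly.
For a tuple $\bar w$ of $t$ strings of length $s$, let $I(\bar w)$ and $N(\bar w)$ be the output of the composition, and let $I'(\bar w)$ be the kernel of $I(\bar w)$.
There is an integer $c$ with $|I'(\bar w)|\le(s+\log t)^c$ for all $s\ge2$.
Set $t=s^{c+1}$.
For large $s$ we have $|I'(\bar w)|<t$, so $I'(\bar w)$ takes fewer than $2^t$ values.

\emph{The advice.}
Start with $W=\{0,1\}^s\setminus L$.
While $W\ne\emptyset$, choose an instance $J$ that equals $I'(\bar w)$ for at least $|W|^t/2^t$ tuples $\bar w\in W^t$.
Let $W'$ be the set of strings that occur in these tuples.
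Then $|W'|^t\ge|W|^t/2^t$, so $|W'|\ge|W|/2$.
Add $J$ and the complete list $\sol(J)$ to the advice, and remove $W'$ from $W$.
The process ends after at most $s+1$ rounds.
Each chosen $J$ is $I'(\bar w)$ for a tuple $\bar w$ of no-instances.
As the lifted sets are nonempty and disjoint,
\[
|\sol(J)|\le|\sol(I(\bar w))|\le N(\bar w)\le s^{\OO(1)}.
\]
Hence the advice has polynomial length.

\emph{The verifier.}
Given $w\in\{0,1\}^s$, guess a tuple $\bar w$ that contains $w$, and compute $I(\bar w)$, $N(\bar w)$, and $I'(\bar w)$.
Reject if $I'(\bar w)$ is not in the advice.
Otherwise, run the lifting algorithm on $(I(\bar w),I'(\bar w),\sigma)$ for each $\sigma$ in the stored list.
Reject as soon as more than $N(\bar w)$ solutions have been output in total, and accept if all runs end before that.
The delay is polynomial, so this takes polynomial time.

If $I'(\bar w)$ is in the advice, then the complete runs list each solution of $I(\bar w)$ exactly once.
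In that case the verifier accepts if and only if $|\sol(I(\bar w))|\le N(\bar w)$, that is, if and only if no entry of $\bar w$ is in $L$.
So no $w\in L$ is accepted.
Every $w\notin L$ was removed from $W$ in some round, and is accepted for a tuple of that round that contains it.
\end{proof}

\begin{remark}
\label{rem:robust}
The proof tolerates much weaker kernels.
The instance $I'$ may belong to another problem, the sets $S_\sigma$ may overlap or be empty, and lifting may take total time polynomial in $|I|+|\sol(I)|$, provided that $|\sol(I')|$ is also polynomial in $|I|+|\sol(I)|$.
The verifier then counts distinct outputs, and rejects if a run exceeds the time bound for $|\sol(I)|\le N$.
\end{remark}

\subsection{Excluding PD Kernels}

A PD kernel may have exponentially many solutions that lift to nothing, so its solution set cannot be stored.
We use instead that each single solution of the kernel is short enough to be guessed at random.
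The following is a weak form of Drucker's worst-case direct product theorem, whose bound is $\exp(-\Omega(t))$.

\begin{proposition}[Drucker~\cite{Drucker13}, see also~\cite{DruckerNS16}]
\label{prop:drucker}
Let $L$ be a language and let $t=s^a$ for a fixed integer $a\ge1$.
Suppose that a randomized polynomial-time algorithm outputs the set $\{i\mid w_i\in L\}$ with probability at least $2^{-\sqrt t}$, for all large $s$ and all inputs $w_1,\dots,w_t\in\{0,1\}^s$.
Then $L\in\mathrm{NP/poly}\cap\mathrm{coNP/poly}$.
\end{proposition}

\begin{definition}
\label{def:product}
A \emph{product composition} of $L$ into $\Pi$ is a polynomial-time algorithm that, given $w_1,\dots,w_t\in\{0,1\}^s$ and $m\in\{0,\dots,t\}$, outputs an instance $I$ of $\Pi$, an integer $N\ge0$ in unary, and a circuit that decodes solutions of $I$ to subsets of $[t]$, such that
\begin{enumerate}[(i)]
\item $\kappa(I)\le(s+\log t)^{\OO(1)}$, and
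\item if $Y=\{i\mid w_i\in L\}$ has size $m$, then at least one solution of $I$ decodes to $Y$ and at most $N$ solutions do not.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:product}
If an NP-hard language $L$ has a product composition into $\Pi$, and $\Pi$ has a PD kernel of polynomial size, then {\nka}.
\end{theorem}
\begin{proof}
There is an integer $c$ such that every solution of the kernel of a composed instance has length at most $r=(s+\log t)^c$.
Let $t=s^{2c+2}$.
Given $w_1,\dots,w_t$, choose $m\in\{0,\dots,t\}$ at random, and compute $I$, $N$, and the kernel $I'$.
Choose at random a string $\sigma$ of length at most $r$ and an index $j\in[N+1]$.
Run the lifting algorithm on $(I,I',\sigma)$ for at most $N+1$ times its delay bound.
If it produces a $j$-th output, return the decoding of that output; otherwise return $\emptyset$.
This takes polynomial time whether or not $\sigma\in\sol(I')$.

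Suppose that $m=|Y|$.
For some $\sigma\in\sol(I')$, the set $S_\sigma$ contains a solution that decodes to $Y$.
At most $N$ solutions do not, so one of the first $\min\{N+1,|S_\sigma|\}$ outputs for this $\sigma$ decodes to $Y$.
Thus some choice of $(m,\sigma,j)$ succeeds, and the success probability is at least $2^{-r-\OO(\log s)}$.
For large $s$ this is at least $2^{-\sqrt t}$, because $\sqrt t=s^{c+1}$.
Proposition~\ref{prop:drucker} gives $L\in\mathrm{coNP/poly}$.
\end{proof}

\section{Parameterization by the Cluster Vertex Deletion Number}
\label{sec:cvd}

\subsection{Enumerating Maximal $d$-Cuts}
\label{sec:max}

We give a threshold composition of \textsc{3-Sat} into {\enummaxdcut}.

\subparagraph{Overview of the Construction.}
The deletion set contains a gadget for each variable and a selector for each possible clause.
Each input formula $\varphi_i$ becomes a single clique, and cutting off this clique disables the selectors of the clauses that are not in $\varphi_i$.
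Every truth assignment gives a $d$-cut, whether or not it satisfies $\varphi_i$.
If it falsifies a clause of $\varphi_i$, then the selector of that clause can be used to enlarge the cut, and only polynomially many maximal cuts use a selector.
The cut of a satisfying assignment cannot be enlarged in this way.

\subsubsection{Star Systems}

A \emph{star system} consists of a finite set of \emph{nodes} and a list of \emph{stars} $(q;P)$, where $q$ is a node and $P$ is a nonempty set of other nodes.
The unordered pairs $qp$ with $p\in P$ are the \emph{links} of the system.
A $\{0,1\}$-coloring $\chi$ of the nodes is \emph{admissible} if, in each star $(q;P)$, at most one node of $P$ has a color different from that of $q$.
Let $\lambda(\chi)$ be the set of links that are cut by $\chi$.

We \emph{realize} a star system as a graph.
Start with disjoint cliques $K_q$ of $2d+1$ vertices, one for each node $q$.
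For each star $(q;P)$, enlarge the clique $K_q$ by a new vertex $w$, and for each $p\in P$ enlarge the clique $K_p$ by $d$ new vertices adjacent to $w$.

\begin{lemma}
\label{lem:stars}
The valid colorings of the realization are exactly the colorings that are constant on each $K_q$ and induce an admissible coloring of the nodes.
For two such colorings, $\delta(\chi)\subseteq\delta(\chi')$ if and only if $\lambda(\chi)\subseteq\lambda(\chi')$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mono}, a valid coloring is constant on each $K_q$.
In any coloring that is constant on these cliques, the vertex $w$ of a star $(q;P)$ is incident with exactly $d\cdot|\{p\in P\mid\chi(p)\ne\chi(q)\}|$ cut edges.
All other vertices have at most one neighbor outside their clique.
This proves the first claim.
The second holds because $K_q$ and $K_p$ are joined by an edge if and only if $qp$ is a link.
\end{proof}

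Our system has a special node $o$, and we consider only colorings with $\chi(o)=0$.
A node is \emph{on} if it has color $1$.
The stars that we use impose the following conditions.
\begin{itemize}
\item A star $(o;P)$ says that at most one node of $P$ is on.
\item A star $(u;\{v,v'\})$ says that $\chi(u)\in\{\chi(v),\chi(v')\}$. In particular, $(u;\{o,v\})$ says that $\chi(u)\le\chi(v)$.
\item A star $(u;\{v\})$ imposes no condition. We call it a \emph{free link}.
\end{itemize}

\subsubsection{The Composition}

Let $\varphi_1,\dots,\varphi_t$ be \textsc{3-Sat} instances of length $s$.
Let $\CC=\{C_1,\dots,C_M\}$ be the set of all clauses with at most three literals on distinct variables from $[s]$.
It includes the empty clause $\bot$, which belongs to no $\varphi_i$.
Put
\[
N=512\,(t+1)M,\qquad \ell=\lceil\log(N+1)\rceil,\qquad n=s+\ell .
\]
We use the variables $1,\dots,n$, of which the last $\ell$ occur in no clause.
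The system has the node $o$ and the following parts.

\begin{description}
\item[Selectors and blockers.]
There is a \emph{selector} $e_C$ for each $C\in\CC$ and a \emph{blocker} $p_i$ for each $i\in[t]$.
Add the star $(o;\{e_C\mid C\in\CC\})$ and, for each $C\in\CC$, the star
\[
\bigl(o;\ \{e_C\}\cup\{p_i\mid C\notin\varphi_i\}\bigr).
\]

\item[Chain.]
Let $r_1=e_{C_1}$.
For $h=2,\dots,M$, add a node $r_h$ and the stars $(r_h;\{r_{h-1},e_{C_h}\})$, $(r_{h-1};\{o,r_h\})$, and $(e_{C_h};\{o,r_h\})$.
Together they say that $\chi(r_h)=\max\{\chi(r_{h-1}),\chi(e_{C_h})\}$.

\item[Terminals.]
For each $j\in[n]$ there are three \emph{terminals} $a_j,b_j,c_j$.
Each clause $C\in\CC$ \emph{prescribes} their colors as follows:
\begin{equation}
\label{eq:terminals}
(a_j,b_j,c_j)\ \mapsto\
\begin{cases}
(0,1,1)&\text{if $j$ does not occur in $C$,}\\
(1,0,0)&\text{if $j$ occurs positively in $C$,}\\
(0,0,1)&\text{if $j$ occurs negatively in $C$.}
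\end{cases}
\end{equation}
For each terminal $u$, add the star $(u;\{o,r_M\})$.
For each terminal $u$ and each $C\in\CC$, add $(e_C;\{o,u\})$ if $C$ prescribes $1$ for $u$, and add $(o;\{e_C,u\})$ otherwise.

\item[Variable gadgets.]
For each $j\in[n]$, add nodes $x_j,y_j,z_j$ and the six free links of the two paths
\[
o-x_j-a_j\qquad\text{and}\qquad b_j-y_j-x_j-z_j-c_j .
\]
\end{description}

Let $G$ be the realization of this system.
It is connected and can be built in polynomial time.

\begin{observation}
\label{obs:param}
We have $\cvd(G)\le(s+\log t)^{\OO(1)}$.
\end{observation}
\begin{proof}
There is no link between two blockers, so deleting the cliques of all other nodes leaves a disjoint union of cliques.
There are $\OO(M+n)$ other nodes and $\OO(nM)$ stars, and each star adds at most $d$ vertices to any one clique.
Finally, $M=\OO(s^3)$ and $n=\OO(s+\log t)$.
\end{proof}

Call a coloring \emph{idle} if no selector is on.

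\begin{lemma}
\label{lem:admissible}
A coloring with $\chi(o)=0$ is admissible if and only if the following hold.
\begin{enumerate}[(i)]
\item At most one selector and at most one blocker are on. If $e_C$ and $p_i$ are both on, then $C\in\varphi_i$.
\item The node $r_h$ is on exactly if one of $e_{C_1},\dots,e_{C_h}$ is on.
\item If $\chi$ is idle, then all terminals have color $0$. If $e_C$ is on, then they have the colors prescribed by $C$.
\end{enumerate}
In particular, the colors of $x_j,y_j,z_j$ are unrestricted.
\end{lemma}
\begin{proof}
The stars for selectors and blockers are equivalent to~(i), since the star for $\bot$ contains all blockers.
The stars of the chain are equivalent to~(ii).
Assume (i) and~(ii).
A terminal star that contains a selector of color $0$ is always satisfied.
If $\chi$ is idle, then $\chi(r_M)=0$, and the stars $(u;\{o,r_M\})$ say that all terminals have color $0$.
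If $e_C$ is on, then $\chi(r_M)=1$, these stars are satisfied, and the stars containing $e_C$ say that~\eqref{eq:terminals} holds.
The variable gadgets have only free links.
\end{proof}

\subsubsection{Counting the Maximal $d$-Cuts}

Call an admissible coloring $\chi$ with $\chi(o)=0$ \emph{maximal} if $\lambda(\chi)$ is maximal among all such colorings.
The all-zero coloring is not maximal, since $x_1$ can be switched on.
By Observation~\ref{obs:rooted} and Lemma~\ref{lem:stars}, the maximal colorings correspond bijectively to the maximal $d$-cuts of $G$.

\begin{lemma}
\label{lem:few}
At most $N$ maximal colorings are not idle.
\end{lemma}
\begin{proof}
Let $\chi$ be maximal with $e_C$ on, and let $j$ be a variable that does not occur in $C$.
The nodes $o,a_j,b_j,c_j$ have colors $0,0,1,1$.
Coloring $(x_j,y_j,z_j)$ with $(1,0,0)$ cuts all six links of the gadget, and no other choice does.
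These three nodes are unrestricted and lie in no other links, so maximality forces this choice.
By Lemma~\ref{lem:admissible}, $\chi$ is now determined by $C$, by the blocker that is on (if any), and by the colors in at most three variable gadgets.
This leaves at most $M\cdot(t+1)\cdot8^3=N$ possibilities.
\end{proof}

\begin{lemma}
\label{lem:no}
If no $\varphi_i$ is satisfiable, then no maximal coloring is idle.
\end{lemma}
\begin{proof}
Let $\chi$ be admissible and idle, and define an assignment by $\alpha(j)=\chi(x_j)$.
If a blocker $p_i$ is on, let $C$ be a clause of $\varphi_i$ that $\alpha$ falsifies.
Otherwise, let $C=\bot$.
We define $\chi'$ by keeping the colors of the blockers, switching $e_C$ on, and coloring the chain and the terminals as Lemma~\ref{lem:admissible} requires.
The gadget of $j$ is colored as follows.
\begin{itemize}
\item If $j$ does not occur in $C$, color $(x_j,y_j,z_j)$ with $(1,0,0)$. All six links are then cut.
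\item If $j$ occurs positively in $C$, then $\chi(x_j)=0$. Keep the colors of $x_j,y_j,z_j$. Only $a_j$ changes its color, from $0$ to $1$. The link $x_ja_j$ becomes cut, and the other five links are unaffected.
\item If $j$ occurs negatively in $C$, then $\chi(x_j)=1$. Keep the colors of $x_j,y_j$ and set $\chi'(z_j)=0$. Among the terminals only $c_j$ changes its color, from $0$ to $1$. Both $x_jz_j$ and $z_jc_j$ are now cut, and the other four links are unaffected.
\end{itemize}
By Lemma~\ref{lem:admissible}, $\chi'$ is admissible.
Outside the variable gadgets, $\chi$ cuts at most one link, namely $op_i$, and $\chi'$ cuts it as well.
Hence $\lambda(\chi)\subseteq\lambda(\chi')$.
The inclusion is strict because $\chi'$ cuts $oe_C$.
\end{proof}

\begin{lemma}
\label{lem:yes}
If some $\varphi_i$ is satisfiable, then there are more than $N$ maximal colorings.
\end{lemma}
\begin{proof}
At least $2^\ell>N$ assignments $\alpha\colon[n]\to\{0,1\}$ satisfy $\varphi_i$.
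For each of them, let $\chi_\alpha$ be the idle admissible coloring in which $p_i$ is on and $(x_j,y_j,z_j)$ has colors $(\alpha(j),1,1)$ for all $j$.
Choose a maximal coloring $\chi$ with $\lambda(\chi)\supseteq\lambda(\chi_\alpha)$.
Then $\chi$ cuts $op_i$, so $p_i$ is on. Moreover:
\begin{itemize}
\item If $\alpha(j)=1$, then both links of $o-x_j-a_j$ are cut, so $\chi(x_j)=1$ and $\chi(a_j)=0$.
\item If $\alpha(j)=0$, then all four links of $b_j-y_j-x_j-z_j-c_j$ are cut, so $\chi(b_j)=\chi(x_j)=\chi(c_j)$.
\end{itemize}
Suppose that a selector $e_C$ is on in $\chi$.
Then $C\in\varphi_i$, so $\alpha$ satisfies a literal of $C$, say on the variable $j$.
If this literal is positive, then $\chi(a_j)=0$; if it is negative, then $\chi(b_j)=\chi(c_j)$.
Both contradict~\eqref{eq:terminals}.
So $\chi$ is idle and all terminals have color $0$.
The two items now give $\chi(x_j)=\alpha(j)$ for every $j$.
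Distinct assignments therefore yield distinct maximal colorings.
\end{proof}

\ThmMax*
\begin{proof}
The algorithm is given by Proposition~\ref{prop:mso}.
The decision version is {\dcut}, which has a polynomial kernel for $\cvd$~\cite{GomesS21}; this also follows from Theorem~\ref{thm:cluster}.
By Observation~\ref{obs:param} and Lemmas~\ref{lem:few}, \ref{lem:no}, and~\ref{lem:yes}, the construction of $(G,N)$ is a threshold composition of \textsc{3-Sat}.
Theorem~\ref{thm:threshold} gives the lower bound.
\end{proof}

\subsection{Enumerating All $d$-Cuts and Minimal $d$-Cuts}
\label{sec:allmin}

Compute a nonempty set $X$ of size $k\le3\cvd(G)+1$ such that $G-X$ is a disjoint union of cliques, called \emph{clusters}.
A cluster is \emph{large} if it has at least $2d+1$ vertices, and \emph{small} otherwise.
The \emph{blocks} of a small cluster are its single vertices, and a large cluster is its own only block.
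Blocks are monochromatic in valid colorings.
As in~\cite{KomusiewiczKL20,GomesS21,KM23}, we use that many common neighbors force two vertices to have the same color.

\subparagraph{Marking Scheme and Kernelization Algorithm.}
First we shrink each large cluster $D$.
Keep $2d+1$ arbitrary vertices of $D$ and, for each $x\in X$, keep $\min\{d+1,|N(x)\cap D|\}$ neighbors of $x$ in $D$.
Delete the rest of $D$.
If $x\in X$ is adjacent to a deleted vertex of $D$, then by Lemma~\ref{lem:mono} it has the color of $D$ in every valid coloring, both before and after the deletion.
So no edge at a deleted vertex is ever cut, and the $d$-cuts remain the same edge sets.
From now on $G$ denotes the resulting graph, whose clusters have $\OO(k)$ vertices.

Next we mark clusters. If there are fewer candidates than a rule requires, we mark all of them.
\begin{enumerate}
\item For all distinct $x,y\in X$, mark $2d+1$ clusters that have a block adjacent to both $x$ and $y$.
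\item For all distinct $x,y\in X$, mark $2d+1$ clusters adjacent to both $x$ and $y$.
\item For each $(x_0,\dots,x_{d+1})\in X^{d+2}$, mark $d(d+2)+1$ small clusters that contain distinct vertices $v_0,\dots,v_{d+1}$ with $v_ix_i\in E(G)$ for all $i$.
\end{enumerate}
Let $H$ be the subgraph induced by $X$ and the marked clusters.
It has $\OO(k^3+k^{d+2})=\OO(k^{d+2})$ vertices.

\begin{lemma}
\label{lem:default}
Let $\chi$ be a valid coloring of $H$ and let $D$ be an unmarked cluster.
\begin{enumerate}[(i)]
\item For each block of $D$, all its neighbors in $X$ have the same color.
\item Any two vertices of $N(D)$ of the same color are joined by a monochromatic path in $H$.
\item There is a valid coloring of $G[D]$ that, together with $\chi$, cuts no edge between $D$ and $X$. If $N(D)\neq\emptyset$, then each color that it uses occurs on a vertex with a neighbor in $X$.
\end{enumerate}
\end{lemma}
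\begin{proof}
(i) Suppose that a block of $D$ has neighbors $x,y\in X$ of different colors.
As $D$ is unmarked, Rule~1 marked $2d+1$ clusters for $x,y$.
Each of them has a cut edge to $x$ or to $y$, which contradicts validity.

(ii) Let $x,y\in N(D)$ be distinct and of the same color.
One of the $2d+1$ clusters that Rule~2 marked for $x,y$ has no cut edge to $x$ or $y$.
It contains a neighbor of $x$ and a neighbor of $y$.
These have the color of $x$ and $y$ and are equal or adjacent.

(iii) Give each vertex of $D$ that has neighbors in $X$ the color of these neighbors, which is well defined by~(i).
If at most one color is used, extend it to all of $D$, using color $0$ if $N(D)=\emptyset$.
Otherwise $D$ is small by~(i), and we claim that each color is used at most $d$ times.
If not, there are vertices $v_1,\dots,v_{d+1}$ of one color and a vertex $v_0$ of the other; choose a neighbor $x_i\in X$ of each $v_i$.
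At most $d(d+2)$ cut edges of $H$ are incident with $x_0,\dots,x_{d+1}$.
So one of the clusters that Rule~3 marked for this tuple has no cut edge to them.
Its vertices $v'_0,\dots,v'_{d+1}$ satisfy $\chi(v'_i)=\chi(x_i)$, and hence $v'_0$ is incident with $d+1$ cut edges.
This contradiction proves the claim.
Since $|D|\le2d$, we can color the rest of $D$ so that each color still occurs at most $d$ times.
\end{proof}

We call the coloring in~(iii) the \emph{default} coloring of $D$.

\subparagraph{Solution-Lifting Algorithm.}
Given a valid coloring $\chi$ of $H$, we list its valid extensions to $G$ by backtracking over the unmarked clusters in a fixed order.
For the current cluster, we try the at most $2^{2d}$ colorings that are constant on blocks, and we recurse whenever the subgraph colored so far is validly colored.
The default coloring always passes this test, because it adds no cut edge at $X$ and distinct clusters are nonadjacent.
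So the search has no dead ends, and its delay is polynomial.
This remains true if we restrict the colorings of each cluster by a condition that the default coloring satisfies.

\ThmCluster*
\begin{proof}
\emph{All $d$-cuts.}
Apply Lemma~\ref{lem:default}(ii) to the all-zero coloring.
It shows that each component of $G$ either is an unmarked cluster without neighbors, or meets $X$ and contains exactly one component of $H$.
Choose the roots in $X$ whenever possible, so that the roots in $X$ also serve for $H$.
Every valid rooted coloring of $G$ restricts to one of $H$.
Conversely, every valid rooted coloring of $H$ has a nonempty set of valid rooted extensions, which the backtracking lists with polynomial delay.

By Observation~\ref{obs:rooted}, this lifts the nonempty $d$-cuts of $H$ to nonempty and disjoint sets of $d$-cuts of $G$.
Let $\ZZ$ be the set of the remaining $d$-cuts of $G$.
They come from the extensions of the all-zero coloring of $H$, where the all-zero extension is skipped if $G$ is connected.
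So we can list $\ZZ$ with polynomial delay, and in particular test whether it is empty.
If $\ZZ=\emptyset$, then $G$ and $H$ are connected, $\emptyset$ is not a $d$-cut of $H$, and the kernel is $H$.
Otherwise the kernel is $H$ with an additional isolated vertex.
Its $d$-cuts are the nonempty $d$-cuts of $H$ and the empty set, which we lift to $\ZZ$.

\emph{Minimal $d$-cuts.}
If $G$ is disconnected, its only minimal $d$-cut is $\emptyset$, and two isolated vertices form a kernel.
So let $G$, and hence $H$, be connected.
A nonempty edge cut contained in a $d$-cut is again a $d$-cut.
Hence the minimal $d$-cuts of a connected graph are the $d$-cuts that are minimal edge cuts, that is, those for which both color classes are connected.

Let $\chi$ be a valid coloring of $G$ that is not constant on $H$.
We claim that both color classes are connected in $G$ if and only if
\begin{enumerate}[(a)]
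\item both color classes of $\chi|_H$ are connected in $H$, and
\item in every unmarked cluster, each color that is used occurs on a vertex with a neighbor of the same color in $X$.
\end{enumerate}
The conditions are sufficient because clusters are cliques.
Conversely, let both classes be connected in $G$.
Then (b) holds because both classes meet $H$.
A monochromatic path between two vertices of $H$ enters and leaves each unmarked cluster through $X$, and Lemma~\ref{lem:default}(ii) replaces each such detour by a monochromatic path in $H$.
This gives~(a).

Default colorings satisfy~(b).
So the backtracking, restricted by~(b), lifts each minimal $d$-cut of $H$ to a nonempty set of minimal $d$-cuts of $G$.
These sets partition the minimal $d$-cuts whose colorings are not constant on $H$.
Let $\ZZ'$ be the set of the other minimal $d$-cuts.
In each of them, one color class is connected and disjoint from $H$, so it is a union of blocks of a single unmarked cluster.
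Thus $\ZZ'$ can be computed in polynomial time.
If $\ZZ'=\emptyset$, the kernel is $H$.
Otherwise we attach a new vertex of degree one to a vertex of $X$.
This keeps all minimal $d$-cuts of $H$ and adds exactly one, consisting of the new edge, which we lift to $\ZZ'$.
\end{proof}

\section{Parameterization by the Feedback Vertex Number}
\label{sec:fvs}

We show that a single tree can check a clause of any length, by a pigeonhole argument along a path.
A lower bound of the same kind for stable cutsets appears in~\cite{KratschL24}.

\subparagraph{Construction.}
Let $\psi$ be a CNF formula with $n$ variables and no empty clause.
Create a clique $K_q$ of $2d+1$ vertices for each variable $q$ and for two further symbols $q\in\{T,F\}$.
A \emph{copy} of $q$ is a new vertex adjacent to all of $K_q$; in a valid coloring it has the color of $K_q$.
All copies below are distinct.

For each variable $v$, add a copy of $v$ that is adjacent to $d$ copies of $T$ and $d$ copies of $F$.

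For each clause, form a sequence $q_0,\dots,q_r$ as follows.
Write $T,v$ for each positive literal $v$, write $T,F,v,F$ for each negative literal $\neg v$, and end with $T$.
Then $r\ge2$.
If $T=1$ and $F=0$, the values in the sequence alternate if and only if the clause is false.
Add a copy $w_j$ of each $q_j$, and call $w_1,\dots,w_{r-1}$ the \emph{inner} vertices.
Make each inner vertex adjacent to $d-1$ copies of $T$ and $d-1$ copies of $F$.
For $j\in[r]$, join $w_{j-1}$ and $w_j$ by the $j$-th \emph{segment}.
Segments $1$ and $r$ are single edges.
For $1<j<r$, the segment is a path $w_{j-1}u_jw_j$, where $u_j$ is a new vertex that is also adjacent to $d-1$ copies of $T$.

Let $G$ be the resulting graph.
Deleting the $(2d+1)(n+2)$ vertices of the cliques $K_q$ leaves a forest, and for $d=1$ it leaves a disjoint union of paths.

\begin{lemma}
\label{lem:fvs}
The graph $G$ has a $d$-cut if and only if $\psi$ is satisfiable.
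\end{lemma}
\begin{proof}
Let $\chi$ be a valid nonconstant coloring.
Suppose that $K_T$ and $K_F$ have the same color.
For each variable $v$, some copy of $v$ has $2d$ neighbors of that color.
Hence all cliques and all copies have that color, and so does each $u_j$, which is adjacent to $d+1$ copies.
Then $\chi$ is constant, a contradiction.
So we may assume that $K_T$ has color $1$ and $K_F$ has color $0$, and we read an assignment from the other cliques.
If it falsifies a clause, then the colors of $w_0,\dots,w_r$ alternate.
Each of the $r$ segments then contains a cut edge incident with an inner vertex.
But each of the $r-1$ inner vertices has exactly $d-1$ cut edges outside the segments, and so has at most one in them.
This is a contradiction.

Conversely, color the cliques and their copies by a satisfying assignment, with $T=1$ and $F=0$.
For each clause there is a $g\in[r]$ such that $w_{g-1}$ and $w_g$ have the same color.
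Give $u_j$ the color of $w_{j-1}$ if $j\le g$, and the color of $w_j$ if $j>g$.
Segment $g$ has no cut edge, and every other segment $j$ has at most one.
The only inner vertex on that edge is $w_j$ if $j<g$, and $w_{j-1}$ if $j>g$.
These vertices are pairwise distinct, so each inner vertex has at most $d$ cut edges.
Each $u_j$ has degree $d+1$ and a neighbor of its own color.
The copy added for a variable has exactly $d$ cut edges, all remaining copies have at most one, and the vertices of the cliques have none.
So the coloring is valid and nonconstant.
\end{proof}

\ThmFVS*
\begin{proof}
Lemmas~\ref{lem:or} and~\ref{lem:fvs} give an OR-cross-composition of \textsc{3-Sat} into {\dcut} with parameter $\OO(s+\log t)$.
By~\cite{BodlaenderJK14}, such a composition excludes a polynomial compression unless {\nka}.
The kernelization algorithm of a PD kernel for any of the three variants is a kernel for {\dcut}.
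\end{proof}

\section{Parameterization by the Vertex Cover Number and by Treedepth}
\label{sec:cutsets}

We now turn to cutsets.
A cutset $S$ is minimal if and only if every vertex of $S$ has a neighbor in every component of $G-S$.
Subsets of stable sets are stable, so the minimal stable cutsets are the minimal cutsets that are stable.
Brosse et al.~\cite{BrosseDKLUW24} showed that minimal cutsets cannot be listed in output-polynomial time unless $\mathrm{P}=\mathrm{NP}$.
As in their reduction, we use small cutsets to make unwanted cutsets nonminimal.

\subparagraph{Construction.}
A CNF formula is \emph{monotone} if each clause is nonempty and has only positive or only negative literals.
To make a formula without empty clauses monotone, introduce a partner $\bar v$ for each variable $v$, replace every literal $\neg v$ by $\bar v$, and then add the clauses $v\vee\bar v$ and $\neg v\vee\neg\bar v$.

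For a monotone formula $\psi$ with $n\ge1$ variables and $\mu$ clauses, define $G_\psi$ as follows.
Take two vertices $a$ and $b$, and attach a vertex of degree one to each.
For each variable $v$, add a path $a-v^0-v^1-b$.
For each clause $C$, add a vertex $w_C$.
If $C$ is positive, then $w_C$ is adjacent to $v^0$ for all variables $v$ of $C$; otherwise it is adjacent to the corresponding vertices $v^1$.
Note that $\vc(G_\psi)\le2n+2$.
For an assignment $\alpha$, let $S_\alpha=\{v^{\alpha(v)}\mid v\text{ is a variable}\}$.
Then $\alpha$ falsifies $C$ if and only if $N(w_C)\subseteq S_\alpha$.
We call the at most $\mu+2$ cutsets $\{a\}$, $\{b\}$, and $N(w_C)$ \emph{trivial}.

\begin{lemma}
\label{lem:cutsets}
If $\alpha$ satisfies $\psi$, then $S_\alpha$ is a minimal cutset of $G_\psi$.
Every other minimal cutset is trivial.
All minimal cutsets of $G_\psi$ are stable.
\end{lemma}
\begin{proof}
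Every path from $a$ to $b$ uses an edge $v^0v^1$, so every $S_\alpha$ is a cutset.
If a set $S$ contains no trivial cutset, then every vertex of $G_\psi-S$ is connected to $a$ or to $b$ in $G_\psi-S$.
Hence, for a satisfying $\alpha$, the graph $G_\psi-S_\alpha$ has exactly two components.
Each vertex of $S_\alpha$ has a neighbor in both, on its path from $a$ to $b$.
So $S_\alpha$ is minimal.

Let $S$ be a nontrivial minimal cutset.
It contains no trivial cutset, so it separates $a$ from $b$ and thus contains some $S_\alpha$.
By minimality $S=S_\alpha$, and $\alpha$ satisfies $\psi$ because $S$ contains no $N(w_C)$.
Finally, the trivial cutsets and the sets $S_\alpha$ are stable.
\end{proof}

\ThmCutset*
\begin{proof}
The algorithms are given by Proposition~\ref{prop:mso}.

(i) Apply Lemma~\ref{lem:or} to $\varphi_1,\dots,\varphi_t$ and make the result monotone.
Let $\mu$ be its number of clauses, put $N=\mu+2$, and add $\lceil\log(N+1)\rceil$ variables that occur in no clause.
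Call this formula $\psi$.
Then $\vc(G_\psi)=\OO(s+\log t)$.
By Lemma~\ref{lem:cutsets}, $G_\psi$ has at most $N$ minimal cutsets if $\psi$ is unsatisfiable and more than $N$ otherwise, and all of them are stable.
This is a threshold composition into both problems, and Theorem~\ref{thm:threshold} applies.

(ii) If $G$ is complete, output a single vertex.
Otherwise compute a nonempty vertex cover $X$ of size $\OO(\vc(G)+1)$ and order it.
Let $S$ be a minimal cutset that is not the neighborhood of a vertex.
Then no component of $G-S$ is a single vertex, so each component meets $X$.
Let $K$ be the component that contains the first vertex of $X\setminus S$.
Define the \emph{code} of $S$ as $(A,B)=(X\cap K,\,X\setminus(K\cup S))$.
A vertex outside $X$ lies in $S$ if and only if it has neighbors in both $A$ and $B$.
Hence $S$ can be computed from its code in polynomial time.

The kernel is $G_\psi$, where $\psi$ has $2|X|$ variables and no clauses.
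Its minimal cutsets are $\{a\}$, $\{b\}$, and all sets $S_\alpha$.
We identify the assignments $\alpha$ with the pairs of subsets of $X$.
We lift $S_\alpha$ to the minimal cutset of $G$ with code $\alpha$ if there is one, and to nothing otherwise.
We lift $\{a\}$ to all minimal cutsets of $G$ that are neighborhoods of vertices, and $\{b\}$ to nothing.
Each lifting takes polynomial time, and each solution is produced exactly once.

(iii) We give a product composition of \textsc{3-Sat}.
Given $\varphi_1,\dots,\varphi_t$ and $m$, rename the variables so that no two formulas share one.
For each $i$, take a new variable $\beta_i$ and add the literal $\neg\beta_i$ to every clause of $\varphi_i$.
We now express $\sum_i\beta_i=m$.
Take a binary tree of depth $\lceil\log t\rceil$ with $t$ leaves, where leaf $i$ passes the number $\beta_i$ to its parent.
At each inner node, a circuit with $\OO(\log t)$ gates adds the two incoming numbers and passes the sum on.
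Introduce a variable for each gate, a constant number of clauses saying that the gate is evaluated correctly, and unit clauses saying that the sum at the root is $m$.
Make the resulting formula monotone and call it $\psi$.
Output $G_\psi$ and $N=\mu+2$, where $\mu$ is the number of clauses of $\psi$.
Decode a cutset $S$ to $\{i\mid\beta_i^1\in S\}$.

Suppose that the set $Y$ of indices of satisfiable formulas has size $m$.
Then $\psi$ is satisfiable.
In each satisfying assignment, $\{i\mid\beta_i=1\}$ is a subset of $Y$ of size $m$, and so equals $Y$.
By Lemma~\ref{lem:cutsets}, Definition~\ref{def:product}(ii) holds.

It remains to bound the treedepth.
Place the variables of $\varphi_i$ at leaf $i$ and the gate variables at their node, except that the variables of a number passed to a parent are placed at that parent.
Place each partner $\bar v$ with $v$.
Each node receives $\OO(s+\log t)$ variables, and the variables of each clause lie at one node and its parent.
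Replace each node by a path on the vertices $v^0,v^1$ of its variables, and put $a$ and $b$ above the root.
Attach each $w_C$, and the two vertices pendant to $a$ and $b$, as a leaf below its lowest neighbor.
This is an elimination forest of $G_\psi$ of height $\OO((s+\log t)(1+\log t))$.
Theorem~\ref{thm:product} completes the proof.
\end{proof}

\section{Parameterization by the Solution Size}
\label{sec:mis}

We treat the two halves of Theorem~\ref{thm:mis} in turn.
The algorithm is an instance of proximity search~\cite{ConteGMUV22}.

\begin{lemma}
\label{lem:mis-upper}
{\enummis} has an FPT-delay algorithm, and its decision version has a kernel with $\OO(k^3)$ vertices.
\end{lemma}
\begin{proof}
Any $\binom{k+2}{3}$ vertices of a $K_4$-free graph contain an independent set of size $k$~\cite{ErdosS35}.
Keeping at most that many vertices therefore gives the kernel.
Applying this bound to $G-N[A]$ and using brute force, we can decide in FPT time whether a given independent set $A$ lies in a solution, and find such a solution.

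Define a directed graph on the solutions.
For a solution $M$ and a vertex $v\notin M$, let $M_v=(M\setminus N(v))\cup\{v\}$.
If $|M_v|\ge k$, add an arc from $M$ to one maximal independent set containing $M_v$.
Otherwise, for each $A\subseteq M_v$ that lies in a solution, add an arc from $M$ to one such solution.
The out-neighbors of $M$ can be computed in FPT time.
Let $M^*\ne M$ be a solution and let $v\in M^*\setminus M$.
The set $(M\cap M^*)\cup\{v\}$ is contained in both $M_v$ and $M^*$.
So some out-neighbor of $M$ has a larger intersection with $M^*$ than $M$ has, and the directed graph is strongly connected.
Run a breadth-first search from any solution, store the discovered solutions in a trie, and output each solution when it leaves the queue.
This has FPT delay.
\end{proof}

For the lower bound, we embed all input instances into one small graph so that they are almost disjoint.
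To this end we use low-degree polynomials, as in the designs of Nisan and Wigderson~\cite{NisanW94}.

\begin{lemma}
\label{lem:mis-lower}
\textsc{Independent Set} has a threshold composition into {\enummis}.
\end{lemma}
\begin{proof}
Let $(G_1,k_1),\dots,(G_t,k_t)$ be instances of length $s$.
We may assume that $V(G_i)\subseteq[s]$ and $0\le k_i\le s$.
Let $h=\lceil\log(t+1)\rceil$ and $\rho=s^2+s+h$.
Let $U$ be obtained from the complete graph on $[s]$ by subdividing each edge twice and adding $\rho$ isolated vertices.
Then $U$ is triangle-free.
Let $V_i\subseteq V(U)$ consist of $V(G_i)$, the subdivision vertices of the edges of $G_i$, and $\rho-k_i-|E(G_i)|$ of the added isolated vertices.
Subdividing an edge twice increases the independence number by exactly one~\cite{Poljak74}.
So $U[V_i]$ has an independent set of size $\rho$ if and only if $(G_i,k_i)$ is a yes-instance.

Choose a prime $q$ with $|V(U)|\le q\le2|V(U)|$ and regard $V(U)$ as a subset of $\mathbb{F}_q$.
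Choose distinct polynomials $f_1,\dots,f_t$ over $\mathbb{F}_q$ of degree less than $h$.
Let $X=V(U)\times\mathbb{F}_q$, where $(u,a)$ and $(v,b)$ are adjacent if $uv\in E(U)$.
The set $X_i=\{(u,f_i(u))\mid u\in V_i\}$ induces a copy of $U[V_i]$, and $|X_i\cap X_j|<h$ for $i\ne j$.
For each $i$, add a set $W_i$ of $|X|$ new vertices, each with neighborhood $X\setminus X_i$.
Let $G$ be the resulting graph and let $k=|X|+\rho$, which is polynomial in $s+\log t$.
As $G[X]$ is triangle-free and $G-X$ is edgeless, $G$ is $K_4$-free.

A maximal independent set $M$ is determined by $A=M\cap X$: it consists of $A$ and all sets $W_i$ with $A\subseteq X_i$.
Since $k>|X|$, every solution contains at least one $W_i$.
If it contains $W_i$ and $W_j$ with $i\neq j$, then $A\subseteq X_i\cap X_j$.
There are at most $t^22^h=\OO(t^3)$ such sets $A$.
By testing all of them, we compute in polynomial time the exact number $N$ of solutions that contain at least two of the sets $W_i$.

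Any further solution contains exactly one $W_i$.
Then $A\subseteq X_i$ and $|A|\ge\rho$, so $(G_i,k_i)$ is a yes-instance.
Conversely, if $(G_i,k_i)$ is a yes-instance, take an independent set $A\subseteq X_i$ of size $\rho$ and extend $A\cup W_i$ to a maximal independent set.
This is a solution, and it contains no other $W_j$ because $\rho\ge h$.
So there are more than $N$ solutions if and only if some input is a yes-instance.
\end{proof}

\ThmMIS*
\begin{proof}
Combine Lemmas~\ref{lem:mis-upper} and~\ref{lem:mis-lower} with Theorem~\ref{thm:threshold}.
\end{proof}

\section{Conclusions and Future Research}
\label{sec:conclusion}

Unless {\nka}, a polynomial decision kernel and an FPT-delay algorithm do not suffice for an enumeration kernel of polynomial size in either model, and the two models differ from each other.
For the three $d$-cut problems, the existence of strong kernels of polynomial size is now settled for both $\cvd$ and $\fvs$.

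Several questions remain.
Our example separating PD kernels from decision kernels has a decision version that is solvable in polynomial time.
Is there a natural example with an NP-hard decision version?
We have not determined whether the three problems marked as open in Table~\ref{tab:results} have PD kernels of polynomial size.
By Remark~\ref{rem:robust}, such a kernel would need, on some inputs, superpolynomially many solutions that lift to nothing.
It would also be interesting to determine the best exponent in Theorem~\ref{thm:cluster}, and to decide whether Theorem~\ref{thm:mis} extends to triangle-free graphs.

\end{document}
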